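\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\B}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bV}{\boldsymbol V}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\bt}{\boldsymbol\theta}

\begin{document}
\title{A short proof of the scaling limit theorem for symmetric It\^o-L\'evy processes in random medium}
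\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rhodes and Vargas proved that a symmetric jump-diffusion on the line with stationary ergodic coefficients converges after rescaling, in probability with respect to the medium, to a pure jump L\'evy process or to a Brownian motion. We give a short proof that covers both regimes. The resolvent of the generator, twisted by a plane wave, is compared with an almost constant function, first in energy and then along the trajectories. The proof needs no invariant measure or ergodic theorem for the environment process, no regularity theory, and no limit theorem for martingales or semimartingales.\\
\noindent{\bf Keywords}: It\^o-L\'evy processes; random medium; stochastic homogenization; characteristic function; maximal inequality.
\end{abstract}

\section{Introduction}

Brownian motion and the symmetric stable processes keep their law under a joint dilation of space and time. A particle moving without bias in a statistically homogeneous medium should resemble one of them on large scales. For diffusions and for walks with bounded steps this is a classical subject: see \cite{BLP} for periodic media and \cite{PV,KV,DFGW,KLO} for stationary ergodic ones.

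Long jumps were considered later, first with periodic coefficients \cite{Fra,Sch}. Rhodes and Vargas \cite{RV} studied a stochastic differential equation in a random medium $\omega$, driven by a Brownian motion and a Poisson measure, with the symmetric generator
\begin{align*}
\mathcal L^\omega F(x)={}&\tfrac12\ba(\tau_x\omega)F''(x)+\bb(\tau_x\omega)F'(x)\\
&+e^{2\bV(\tau_x\omega)}\lim_{\alpha\downarrow0}\int_{|z|\ge\alpha}\big(F(x+z)-F(x)\big)\bc(\tau_x\omega,z)\chi(dz).
\end{align*}
They showed that the rescaled solution $X^\eps_t=\delta(\eps)X_{t/\eps}$ has a Brownian limit when $\chi$ has a second moment, and a pure jump limit, under an averaging condition, when it has none. Our aim is a simpler proof of their theorem.

The proof in \cite{RV} constructs a semigroup on $L^2(\Omega)$, establishes its smoothing properties, and deduces that the environment seen from the particle is stationary and ergodic. It then removes the drift with resolvent correctors and gets tightness from the Feynman-Kac formula and the Garsia-Rodemich-Rumsey inequality. Each regime ends with its own limit theorem for semimartingales or martingales. One can shorten the tightness part with forward and backward martingales \cite{LZ,CKK}, and treat the diffusive regime along the lines of \cite{DFGW}. These arguments still require a stationary reversible process, and the second one a martingale central limit theorem. For related nonlocal models, convergence of resolvents in physical space is proved in \cite{FHS,KPZ,CCKW,CWY}. By itself, such convergence gives neither tightness nor a limit for the process started at a point.

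We work with a single object. Let $e^{-t\psi(u)}$ be the characteristic function of the expected limit, and set
$$f_\eps(\omega)=(1+\psi(u))\,\E\int_0^\infty e^{-t+iuX^\eps_t}\,dt .$$
This function minimizes a quadratic functional on the medium. An upper and a lower bound on the energy show that it is close in energy to an almost constant function. A maximal inequality then shows that $f_\eps$ stays close to $1$ along the whole trajectory. Hence $e^{t\psi(u)+iuX^\eps_t}$ is uniformly close to a martingale, which yields tightness and the law of the limit together. The two regimes differ only in the energy bounds. The tools from probability are It\^o's formula, optional stopping, L\'evy's continuity theorem and Aldous' criterion. No result of \cite{RV} is used.

The ingredients have well known origins. The twisted generator is the characteristic operator of Nagaev \cite{Nag}, or the fibre operator of Bloch wave analysis. It is used in random media in \cite{CN,BG}, and for periodic L\'evy-type operators in \cite{PSSZ}. The two energy bounds are a form of Mosco convergence \cite{Mos}. The maximal inequality is a version of the capacity estimates of \cite{KV,FOT}, and we prove it by the penalization method for obstacle problems \cite{BL}. The last step is Kurtz's perturbed test function method \cite[Ch.~4]{EK}. The separation of small and large jumps and the variational formula for the diffusivity appear in \cite{RV}. What seems new is the combination, which reaches the functional theorem without any study of the long-time behaviour of the environment process.

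Section \ref{s:statement} contains the assumptions and the theorem. Section \ref{s:forms} introduces the twisted forms and their resolvents, and Section \ref{s:max} proves the maximal inequality. The energy bounds are in Section \ref{s:energy}. They are applied to $f_\eps$ in Section \ref{s:test}, and Section \ref{s:hom} completes the proof. The appendix justifies two remarks that compare our statement with that of \cite{RV}.

\section{Statement of the problem}\label{s:statement}

\subsection*{Random medium}
Let $(\tau_x)_{x\in\R}$ be a group of measure preserving maps of a probability space $(\Omega,\mathcal G,\mu)$, with $(x,\omega)\mapsto\tau_x\omega$ measurable. We assume ergodicity: if $v\in L^2(\mu)$ and $v\circ\tau_x=v$ a.s.\ for each $x$, then $v$ is a.s.\ constant. We write $\M$ for the expectation under $\mu$ and $|\cdot|_2$ for the norm of $L^2(\mu)$.

Let $\B$ be the space of bounded measurable $v:\Omega\to\mathbb C$ such that $x\mapsto v(\tau_x\omega)$ is continuous for every $\omega$. It is a Banach space for the supremum norm $|\cdot|_\infty$. Put $Dv(\omega)=\partial_xv(\tau_x\omega)|_{x=0}$. We write $v\in\B^2$ if $x\mapsto v(\tau_x\omega)$ is always of class $C^2$ and $v,Dv,D^2v\in\B$.

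\subsection*{Structure of the coefficients}
We are given a L\'evy measure $\nu$ and real measurable coefficients $\bV(\omega)$, $\bs(\omega)$, $\bg(\omega,z)$. The assumptions are those of \cite{RV}, with less smoothness for $\bV,\bs$ and none for $\bc$. An invariant null set has been removed, so that the conditions along orbits hold for every $\omega$.

\begin{hypothesis}\label{h:ell}{\bf Ellipticity.} The function $\ba=\bs^2$ satisfies $\Lambda^{-1}\le\ba\le\Lambda$ for a constant $\Lambda$.
\end{hypothesis}

\begin{hypothesis}\label{h:sym}{\bf Symmetry.} The image of $\nu$ under $\bg(\omega,\cdot)$ is $e^{2\bV(\omega)}\bc(\omega,z)\chi(dz)$. Here $\chi$ is a symmetric L\'evy measure, and $\bc\ge0$ is bounded and measurable, with $\bc(\tau_z\omega,-z)=\bc(\omega,z)$ for $\mu\otimes\chi$-a.e.\ $(\omega,z)$.
\end{hypothesis}

\begin{hypothesis}\label{h:reg}{\bf Regularity.}

1) $\bV,\bs\in\B^2$. We set $\bb=\frac12e^{2\bV}D(e^{-2\bV}\ba)$.

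2) There is a constant $S$ such that, for every $\omega$, $|\bg(\omega,z)|\le S$ for $\nu$-a.e.\ $|z|\le1$. The map $x\mapsto\bg(\tau_x\omega,\cdot)$ is Lipschitz with values in $L^2([-1,1],\nu)$, and $x\mapsto\bg(\tau_x\omega,z)$ is continuous for $\nu$-a.e.\ $|z|>1$.

3) The limit $\be=\lim_{\alpha\downarrow0}\int_{|\bg(\cdot,z)|\ge\alpha}\bg(\cdot,z)\one_{|z|\le1}\,\nu(dz)$ exists in $L^2(\mu)$. It is bounded, and $x\mapsto\be(\tau_x\omega)$ is Lipschitz.
\end{hypothesis}

\begin{hypothesis}\label{h:rate}{\bf Scaling.} One of the following holds.

{\bf 1) Pure jump scaling.} We have $\int z^2\chi(dz)=\infty$, and $\delta=\delta(\eps)>0$ tends to $0$ with $\eps$. Let $\rho_\eps(\omega,dz)$ be the image of $\eps^{-1}\bc(\omega,z)\chi(dz)$ under $z\mapsto\delta z$. There are a L\'evy measure $\mathcal H$ and bounded functions $\bt(\cdot,\pm1)$ such that $\rho(\omega,dz)=\bt(\omega,{\rm sign}\,z)\mathcal H(dz)$ satisfies
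\begin{equation}\label{rate}
\lim_{\eps\to0}\M\big|\rho_\eps(\cdot,I)-\rho(\cdot,I)\big|=0
\end{equation}
for every nondegenerate closed interval $I\not\ni0$, bounded or not. Moreover
\begin{equation}\label{small}
\lim_{\eta\downarrow0}\ \sup_\eps\ \frac{\delta^2}{\eps}\int_{\delta|z|\le\eta}z^2\chi(dz)=0.
\end{equation}

{\bf 2) Diffusive scaling.} We have $\int z^2\chi(dz)<\infty$ and $\delta=\delta(\eps)=\eps^{1/2}$.
\end{hypothesis}

As in \cite{RV}, $\bV$ is normalized so that $d\pi=e^{-2\bV}d\mu$ is a probability measure. Its expectation, inner product and norm are $\M_\pi$, $(\cdot,\cdot)_\pi$ and $|\cdot|_\pi$. Inner products are linear in the first variable.

\subsection*{The jump-diffusion}
On a filtered space $(\Omega',\mathcal F,(\mathcal F_t),\P)$ satisfying the usual conditions, take a Brownian motion $B$ and an independent Poisson measure $N$ of intensity $dt\,\nu(dz)$. Put $\hat N=N-\one_{|z|\le1}dt\,\nu(dz)$. For each $\omega$, let $X$ be the solution (see \cite[Ch.~6]{App}) of
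\begin{equation}\label{SDE}
X_t=x+\int_0^t(\bb+\be)(Y_{r-})\,dr+\int_0^t\!\!\int_\R\bg(Y_{r-},z)\,\hat N(dr,dz)+\int_0^t\bs(Y_{r-})\,dB_r ,
\end{equation}
where $Y_t=\tau_{X_t}\omega$. We take it measurable on $\Omega\times\Omega'$. The expectation $\E$ refers to $\P$, with $\omega$ fixed.

\subsection*{Main result}
Let $\LL$ be the Hilbert space of pairs $\Psi=(\Psi_1(\omega),\Psi_2(\omega,z))$, with inner product $\langle\cdot,\cdot\rangle$ and norm
$$\|\Psi\|^2=\M\Big[\ba e^{-2\bV}|\Psi_1|^2+\int_\R|\Psi_2(\cdot,z)|^2\bc(\cdot,z)\chi(dz)\Big].$$
The gradient of $\varphi\in\B^2$ is $\nabla\varphi=(D\varphi,\varphi\circ\tau_z-\varphi)\in\LL$. In the diffusive case $\Phi_0=(1,z)$ belongs to $\LL$. Let $(\xi,\zeta)$ be the orthogonal projection of $-\Phi_0$ on the closure of the gradients. Then $\Phi=(1+\xi,z+\zeta)$ is real and orthogonal to all gradients, and we set
\begin{equation}\label{A}
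A=\|\Phi\|^2=\langle\Phi_0,\Phi\rangle=\inf_{\varphi\in\B^2}\|\Phi_0+\nabla\varphi\|^2 .
\end{equation}

\begin{theorem}[Rhodes and Vargas]\label{main}
Let Assumptions \ref{h:ell}--\ref{h:rate} hold and fix $x\in\R$. As $\eps\to0$, the law under $\P$ of $X^\eps=\delta(\eps)X_{\cdot/\eps}$ on the Skorohod space $D(\R_+;\R)$ converges weakly, in $\mu$-probability, to the law of the following process $Z$.

{\bf 1) Pure jump scaling:} $Z$ is the L\'evy process with symbol
$$\int_\R\big(e^{iuz}-1-iuz\one_{|z|\le1}\big)\,\M[\bt(\cdot,{\rm sign}\,z)]\,\mathcal H(dz).$$

{\bf 2) Diffusive scaling:} $Z$ is the centered Brownian motion with variance
$$A=\M\Big[\ba(1+\xi)^2e^{-2\bV}+\int_\R(z+\zeta(\cdot,z))^2\bc(\cdot,z)\chi(dz)\Big].$$
\end{theorem}

\begin{remark}\label{r:corr}
In \cite{RV}, $\xi$ and $\zeta$ are defined as limits of gradients of resolvents. The two definitions agree.
\end{remark}

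\begin{remark}\label{r:tails}
In \cite{RV}, \eqref{rate} is written for intervals $[a,b]$ and is then applied to test functions with unbounded support. Infinite endpoints have to be allowed, since the theorem is false otherwise. If $\liminf_{\eps\to0}\delta(\eps/2)/\delta(\eps)>0$, as in the examples of \cite{RV}, the condition for bounded intervals implies the one for half-lines.
\end{remark}

The process $X-x$ solves \eqref{SDE} from $0$ in the medium $\tau_x\omega$, and $\delta x\to0$. So we assume from now on that $x=0$.

\section{Twisted Dirichlet forms in random medium}\label{s:forms}

For $k\in\R$ and $v,w\in\B^2$, define
\begin{gather*}
T^k_xv=e^{ikx}\,v\circ\tau_x,\qquad D_k=D+ik,\\
\nabla_kv=(D_kv,\,T^k_zv-v),\qquad \EE_k(v,w)=\tfrac12\langle\nabla_kv,\nabla_kw\rangle,\\
L_kv=\tfrac12\ba D_k^2v+(\bb+\be)D_kv+\int_\R\big(T^k_{\bg(\cdot,z)}v-v-\bg(\cdot,z)\one_{|z|\le1}D_kv\big)\nu(dz).
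\end{gather*}
We abbreviate $\EE_k(v,v)$ to $\EE_k(v)$, and likewise for other forms. The function $F(x)=T^k_xv(\omega)$ has derivatives $T^k_xD_kv(\omega)$ and $T^k_xD^2_kv(\omega)$, and the generator of \eqref{SDE} maps it to $x\mapsto T^k_xL_kv(\omega)$. Taylor's formula and Assumptions \ref{h:sym} and \ref{h:reg} give, with $C$ independent of $v$,
\begin{equation}\label{lower}
\big|L_kv-\tfrac12\ba D_k^2v\big|_\infty\le C\Big(|v|_\infty+|D_kv|_\infty+\int_{-S}^S\min\big(y^2|D_k^2v|_\infty,|y|\,|D_kv|_\infty\big)\chi(dy)\Big).
\end{equation}
In particular $L_kv$ is bounded. By It\^o's formula for $F$, for every real $\lambda$,
\begin{equation}\label{ito}
e^{-\lambda t+ikX_t}v(Y_t)+\int_0^te^{-\lambda s+ikX_s}(\lambda-L_k)v(Y_s)\,ds\quad\text{is a martingale.}
\end{equation}
Indeed, it is a local martingale that is bounded on bounded time intervals.

\begin{lemma}\label{l:green}
For $v,w\in\B^2$ we have $L_kv\in\B$ and $(-L_kv,w)_\pi=\EE_k(v,w)$.
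\end{lemma}

\noindent{\bf Proof.} For the first claim, only the continuity in $x$ of the jump term of $T^k_xL_kv(\omega)$ needs checking. On $|z|>1$ it follows by dominated convergence. On $|z|\le1$ the integrand is $\gamma^2\int_0^1(1-s)F''(x+s\gamma)\,ds$ with $\gamma=\bg(\tau_x\omega,z)$. It is continuous in $x$ with values in $L^1(\nu)$, because $\gamma$ is continuous in $L^2(\nu)$ and $F''$ is bounded and continuous.

By the definitions of $\bb$ and $\be$, with a limit in $L^2(\mu)$,
$$e^{-2\bV}L_kv=\tfrac12D_k(\ba e^{-2\bV}D_kv)+\lim_{\alpha\downarrow0}\int_{|z|\ge\alpha}(T^k_zv-v)\,\bc(\cdot,z)\chi(dz).$$
Multiply by $-\bar w$ and integrate. By stationarity, derivatives have mean zero, so the first term gives $\frac12\M[\ba e^{-2\bV}D_kv\,\overline{D_kw}]$. For the second, note that the involution $(\omega,z)\mapsto(\tau_z\omega,-z)$ preserves $\bc\,d\mu\,d\chi$ and turns $(v-T^k_zv)\bar w$ into $(T^k_zv-v)\overline{T^k_zw}$. Averaging these two expressions, we get
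\begin{equation}\label{J}
\begin{split}
J_\alpha(v,w)&:=\frac12\M\int_{|z|\ge\alpha}(T^k_zv-v)\overline{(T^k_zw-w)}\,\bc(\cdot,z)\chi(dz)\\
&=\M\Big[\bar w\int_{|z|\ge\alpha}(v-T^k_zv)\,\bc(\cdot,z)\chi(dz)\Big].
\end{split}
\end{equation}
Let $\alpha\downarrow0$.\qed

\begin{proposition}\label{p:res}
For $\lambda>0$, the map $\lambda-L_k:\B^2\to\B$ is a bijection, with inverse
\begin{equation}\label{res}
R^k_\lambda g(\omega)=\E\int_0^\infty e^{-\lambda t+ikX_t}g(Y_t)\,dt .
\end{equation}
\end{proposition}

\noindent{\bf Proof.} If $(\lambda-L_k)v=g$, then $v=R^k_\lambda g$ by \eqref{ito}. It remains to prove surjectivity. Put $\ell^2=2\lambda\Lambda$ and
$$Gg=\frac1{2\ell}\int_\R e^{-\ell|x|}\,T^k_xg\,dx,\qquad g\in\B.$$
Then $Gg\in\B^2$ and $(\ell^2-D_k^2)Gg=g$. The operators $G$, $D_kG$, $D_k^2G$ on $\B$ have norms at most $\ell^{-2}$, $\ell^{-1}$, $2$. Write
$$\frac2\ba(\lambda-L_k)G=I-\Big(\ell^2-\frac{2\lambda}\ba\Big)G-\frac2\ba\Big(L_k-\frac\ba2D_k^2\Big)G .$$
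On the right, the second operator has norm at most $1-\Lambda^{-2}$. The norm of the third tends to $0$ as $\lambda\to\infty$, by \eqref{lower} and dominated convergence. A Neumann series therefore shows that $\lambda-L_k$ is onto for all $\lambda\ge\lambda_0$, say. For $0<\lambda<\lambda_0$, the operator $(\lambda-L_k)R^k_{\lambda_0}=I-(\lambda_0-\lambda)R^k_{\lambda_0}$ is invertible as well, since $R^k_{\lambda_0}$ has norm at most $1/\lambda_0$ by \eqref{res}.\qed

\begin{remark}
The bound on $D_k^2G$ in supremum norm is special to dimension one, which is the setting of Theorem \ref{main}.
\end{remark}

\section{The environment along a trajectory}\label{s:max}

A function of small energy remains small along most trajectories. We measure its size with the positive Hermitian form
$$Q^k_\lambda(v,w)=(v,w)_\pi+\lambda^{-1}\EE_k(v,w)=\lambda^{-1}\big((\lambda-L_k)v,w\big)_\pi .$$

\begin{proposition}\label{p:max}
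For $v\in\B^2$, $k\in\R$ and $\lambda,r>0$,
$$\M_\pi\,\P\Big(\sup_{t\ge0}e^{-\lambda t}|v(Y_t)|^2>r\Big)\le\frac{2|v|_\infty}{r}\,Q^k_\lambda(v)^{1/2}.$$
\end{proposition}

\noindent{\bf Proof.} Let $w=|v|^2\in\B^2$. Since $w\circ\tau_z=|T^k_zv|^2$, each component of $\nabla w$ is bounded in modulus by $2|v|_\infty$ times the corresponding component of $\nabla_kv$. Thus $Q^0_\lambda(w)\le4|v|_\infty^2Q^k_\lambda(v)$.

Fix $n\ge1$. By Proposition \ref{p:res}, $h\mapsto nR^0_{\lambda+n}\max(w,h)$ is a strict contraction on the real functions of $\B$. Its fixed point $h$ belongs to $\B^2$ and solves
$$(\lambda-L_0)h=p,\qquad p=n(w-h)^+ .$$
It has three properties.

$\bullet$ Since $p\ge0$, \eqref{res} and \eqref{ito} show that $e^{-\lambda t}h(Y_t)$ is a nonnegative supermartingale.

$\bullet$ We have $(\lambda+n-L_0)(w-h)=(\lambda-L_0)w-p+n(w-h)\le(\lambda-L_0)w$. By \eqref{res}, $w\le h+C/n$, where $C=|(\lambda-L_0)w|_\infty$.

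$\bullet$ Since $ph\le pw$, we have $Q^0_\lambda(h)\le Q^0_\lambda(h,w)$. By the Cauchy-Schwarz inequality, $\M_\pi[h]^2\le Q^0_\lambda(h)\le Q^0_\lambda(w)$.

For $n>C/r$, the first two properties and the maximal inequality for nonnegative supermartingales give
$$\P\Big(\sup_{t\ge0}e^{-\lambda t}w(Y_t)>r\Big)\le\frac{h(\omega)}{r-C/n}.$$
Integrate against $\pi$, use the third property, and let $n\to\infty$.\qed

\section{Ergodicity and energy bounds}\label{s:energy}

In the pure jump case, Assumption \ref{h:rate} has three immediate consequences. First, $\delta^2/\eps\to0$, by \eqref{small} and $\int z^2\chi(dz)=\infty$. Second, $\M\rho_\eps$ is symmetric, by the involution used for \eqref{J}. Hence so is the L\'evy measure $\bar\rho=\M\rho$. Third, for $\eta>0$ and $g$ bounded and continuous,
\begin{equation}\label{big}
\int_{|z|\ge\eta}g(z)\rho_\eps(\cdot,dz)\longrightarrow\int_{|z|\ge\eta}g(z)\rho(\cdot,dz)\quad\text{in }L^1(\mu).
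\end{equation}
To see this, approximate $g$ uniformly on $\eta\le|z|<K$ by a combination of indicators of closed half-lines, and note that $\lim_\eps\M\rho_\eps(|z|\ge K)=\bar\rho(|z|\ge K)$ is small for large $K$.

In both cases we thus have $\E e^{iuZ_t}=e^{-t\psi(u)}$ with $\psi\ge0$, namely
$$\psi(u)=\int_\R(1-\cos uz)\,\bar\rho(dz)\qquad\text{or}\qquad\psi(u)=\tfrac12Au^2 .$$
In this section and the next, $u\in\R$ is fixed, $\psi=\psi(u)$ and $k=\delta(\eps)u$.

\begin{proposition}\label{p:energy}
(a) There are $g_\eps\in\B^2$ with $|g_\eps-1|_\infty\to0$ and $\eps^{-1}\EE_k(g_\eps)\to\psi$.

(b) Suppose that, along a sequence $\eps\to0$, the functions $v_\eps\in\B^2$ are uniformly bounded and $\M_\pi[v_\eps]\to m$. Then $\liminf\eps^{-1}\EE_k(v_\eps)\ge\psi|m|^2$.
\end{proposition}

\noindent{\bf Proof.} In (b) we may assume that $\eps^{-1}\EE_k(v_\eps)$ has a finite limit. By ellipticity, $|Dv_\eps|_2\le|D_kv_\eps|_2+|k|\,|v_\eps|_2\to0$. Since $|v_\eps\circ\tau_x-v_\eps|_2\le|x|\,|Dv_\eps|_2$, every weak limit point of $(v_\eps)$ in $L^2(\mu)$ is invariant. By ergodicity it is constant, hence equal to $m$. As the $v_\eps$ are uniformly bounded,
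\begin{equation}\label{weak}
\M[v_\eps q]\to m\,\M[q]\qquad\text{for all }q\in L^1(\mu).
\end{equation}

{\bf 1) Pure jump scaling.} Let $\psi_\eta=\int_{|z|\ge\eta}(1-\cos uz)\bar\rho(dz)$, which increases to $\psi$ as $\eta\downarrow0$. For (a), take $g_\eps=1$. Then
$$\eps^{-1}\EE_k(1)=\frac{u^2\delta^2}{2\eps}\M_\pi[\ba]+\M\int_\R(1-\cos uz)\rho_\eps(\cdot,dz).$$
The first term tends to $0$. In the integral, the part $|z|\ge\eta$ tends to $\psi_\eta$ by \eqref{big}. The part $|z|<\eta$ tends to $0$ with $\eta$, uniformly in $\eps$, by \eqref{small}. This proves (a).

For (b), use \eqref{J} with $\alpha=\eta/\delta$. By \eqref{big}, \eqref{weak} and the symmetry of $\bar\rho$,
$$\eps^{-1}J_\alpha(1,v_\eps)=\M\Big[\bar v_\eps\int_{|z|\ge\eta}(1-e^{iuz})\rho_\eps(\cdot,dz)\Big]\longrightarrow\bar m\,\psi_\eta ,$$
and likewise $\eps^{-1}J_\alpha(1,1)\to\psi_\eta$. The Cauchy-Schwarz inequality gives $|J_\alpha(1,v_\eps)|^2\le J_\alpha(1,1)\EE_k(v_\eps)$. Hence $\lim\eps^{-1}\EE_k(v_\eps)\ge\psi_\eta|m|^2$, and we let $\eta\downarrow0$.

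{\bf 2) Diffusive scaling.} Here $\eps^{-1}\EE_k(v)=\frac12\|\delta^{-1}\nabla_kv\|^2$. For fixed $\varphi\in\B^2$, dominated convergence gives
$$\delta^{-1}\nabla_k(1+ik\varphi)=\Big(iu,\frac{e^{i\delta uz}-1}{\delta}\Big)+iu\nabla_k\varphi\longrightarrow iu(\Phi_0+\nabla\varphi)\quad\text{in }\LL .$$
So (a) holds with $g_\eps=1+ik\varphi_\eps$, where $\varphi_\eps$ runs slowly enough through a minimizing sequence for \eqref{A}.

For (b), since $\Phi$ is orthogonal to $\nabla v_\eps$, we may subtract this gradient:
\begin{align*}
\langle\delta^{-1}\nabla_kv_\eps,\Phi\rangle={}&iu\,\M\big[v_\eps\,\ba e^{-2\bV}(1+\xi)\big]\\
&+\int_\R\frac{e^{i\delta uz}-1}{\delta}\,\M\big[(v_\eps\circ\tau_z)\,(z+\zeta(\cdot,z))\,\bc(\cdot,z)\big]\chi(dz).
\end{align*}
The integrand is dominated by a multiple of $|z|\,\M[|z+\zeta|\bc]$, which is $\chi$-integrable because $\Phi_0,\Phi\in\LL$. By stationarity, \eqref{weak} also holds for $v_\eps\circ\tau_z$. The whole expression therefore tends to $ium\langle\Phi_0,\Phi\rangle=iumA$. As $\|\Phi\|^2=A$, the Cauchy-Schwarz inequality gives $\lim\|\delta^{-1}\nabla_kv_\eps\|^2\ge u^2A|m|^2$.\qed

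\section{Construction of the test functions}\label{s:test}

Define
$$f_\eps=(1+\psi)\,\eps R^k_\eps1=(1+\psi)\,\E\int_0^\infty e^{-t+iuX^\eps_t}\,dt,\qquad\Delta_\eps(u)=\sup_{t\ge0}e^{-t}\big|f_\eps(Y_{t/\eps})-1\big| .$$
Then $f_\eps\in\B^2$ and $|f_\eps|_\infty\le1+\psi$. By right-continuity the supremum may be taken over rational times, so $\Delta_\eps$ is measurable on $\R\times\Omega\times\Omega'$.

\begin{proposition}\label{p:test}
For every $u\in\R$, $\M_\pi\E[\Delta_\eps(u)]\to0$ as $\eps\to0$.
\end{proposition}

\noindent{\bf Proof.} Write $Q=Q^k_\eps$ and $m_\eps=\M_\pi[f_\eps]$. The equation for $f_\eps$ gives $Q(f_\eps,w)=(1+\psi)\M_\pi[\bar w]$ for $w\in\B^2$. In particular $m_\eps$ is real and nonnegative, and
$$(1+\psi)m_\eps=Q(f_\eps)\ge m_\eps^2+\eps^{-1}\EE_k(f_\eps).$$
By Proposition \ref{p:energy}(b), each limit point $m$ of $(m_\eps)$ satisfies $(1+\psi)m\ge(1+\psi)m^2$. Hence $\limsup m_\eps\le1$. With $g_\eps$ from Proposition \ref{p:energy}(a),
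$$Q(f_\eps-g_\eps)=(1+\psi)\big(m_\eps-2\,{\rm Re}\,\M_\pi[g_\eps]\big)+Q(g_\eps).$$
The upper limit of the right side is at most $(1+\psi)(1-2+1)=0$. Apply Proposition \ref{p:max} to $v=f_\eps-g_\eps$ with $\lambda=\eps$. Since $|g_\eps-1|_\infty\to0$, we find that $\Delta_\eps(u)\to0$ in $\pi\otimes\P$-probability. This suffices, because $\Delta_\eps(u)\le2+\psi$.\qed

\section{Tightness and homogenization}\label{s:hom}

We use Aldous' criterion \cite{Ald} in the following form \cite[Theorems 16.10 and 16.11]{Kal}.

\begin{proposition}[Aldous]\label{p:aldous}
Let $Z^n$ and $Z$ be real c\`adl\`ag processes such that the finite-dimensional laws of $Z^n$ converge to those of $Z$. Suppose that $Z^n_{U_n+s_n}-Z^n_{U_n}\to0$ in probability whenever the $U_n$ are uniformly bounded stopping times of $Z^n$ and the positive constants $s_n$ tend to $0$. Then $Z^n\to Z$ in law in $D(\R_+;\R)$.
\end{proposition}

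L\'evy's continuity theorem will be used with characteristic functions that converge Lebesgue-a.e.\ to a characteristic function. This is enough for weak convergence, as one sees by testing against functions with integrable Fourier transform.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} Take any sequence $\eps\to0$. By Proposition \ref{p:test}, $\E[\Delta_\eps(u)]\to0$ in measure for $e^{-u^2}du\,\pi(d\omega)$. Along a subsequence, $\mu$-almost every $\omega$ therefore satisfies
\begin{equation}\label{good}
\E[\Delta_\eps(u)]\to0\qquad\text{for a.e. }u\in\R .
\end{equation}
It suffices to prove that $X^\eps\to Z$ in law, along this subsequence, for each such $\omega$.

Apply \eqref{ito} with $v=f_\eps$ and $\lambda=-\eps\psi$, where $\psi=\psi(u)$. Since $(-\eps\psi-L_k)f_\eps=\eps(1+\psi)(1-f_\eps)$, the process
$$M_t=e^{\psi t+iuX^\eps_t}f_\eps(Y_{t/\eps})+(1+\psi)\int_0^te^{\psi s+iuX^\eps_s}\big(1-f_\eps(Y_{s/\eps})\big)\,ds$$
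is an $(\mathcal F_{t/\eps})$-martingale, and
$$\big|M_t-e^{\psi t+iuX^\eps_t}\big|\le2e^{(1+\psi)t}\Delta_\eps(u).$$
Let $U$ be a stopping time of this filtration and $s\ge0$ a constant, with $U+s\le T$. Let $W$ be $\mathcal F_{U/\eps}$-measurable, with $|W|\le1$. Multiply $M_{U+s}-M_U$ by $We^{-\psi(U+s)-iuX^\eps_U}$, which has modulus at most $1$. Optional stopping gives
\begin{equation}\label{key}
\Big|\E\Big[W\big(e^{iu(X^\eps_{U+s}-X^\eps_U)}-e^{-s\psi(u)}\big)\Big]\Big|\le4e^{(1+\psi(u))T}\,\E[\Delta_\eps(u)] .
\end{equation}

First take deterministic times $0=t_0<\dots<t_n$. By \eqref{good}, \eqref{key} and induction on $n$, for a.e.\ $(u_1,\dots,u_n)$,
$$\E\prod_{j=1}^ne^{iu_j(X^\eps_{t_j}-X^\eps_{t_{j-1}})}\longrightarrow\prod_{j=1}^ne^{-(t_j-t_{j-1})\psi(u_j)} .$$
So the finite-dimensional laws converge to those of $Z$.

Next take $W=1$, uniformly bounded stopping times $U_\eps$ and constants $s_\eps\to0$. By \eqref{good} and \eqref{key}, the characteristic function of $X^\eps_{U_\eps+s_\eps}-X^\eps_{U_\eps}$ tends to $1$ a.e. This increment thus tends to $0$ in probability, and Proposition \ref{p:aldous} completes the proof.\qed

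\appendix
\section*{Appendix}
\section{Proofs of the remarks of Section \ref{s:statement}}

Nothing here is used in the proof of Theorem \ref{main}.

\medskip
\noindent{\bf Proof of Remark \ref{r:corr}.} Let $\mathbb H$ be the completion of $\B^2$ for the norm $|v|_\pi+\|\nabla v\|$. The test functions of \cite{RV} are spanned by the mollifications along the flow of bounded functions. They lie in $\B^2$ and are dense in it for this norm, by dominated convergence, so they have the same completion. In \cite[Section 6]{RV}, $(\xi,\zeta)$ is the limit of $\nabla u_\lambda$ as $\lambda\to0$, where $u_\lambda\in\mathbb H$ is the resolvent applied to the local drift. In weak form,
$$\lambda(u_\lambda,v)_\pi+\tfrac12\langle\nabla u_\lambda,\nabla v\rangle=-\tfrac12\langle\Phi_0,\nabla v\rangle,\qquad v\in\mathbb H .$$
Thus $u_\lambda$ minimizes $2\lambda|v|_\pi^2+\|\Phi_0+\nabla v\|^2$. The minimum tends to $A$ by \eqref{A}. By Pythagoras' theorem, $\|\Phi_0+\nabla u_\lambda-\Phi\|^2=\|\Phi_0+\nabla u_\lambda\|^2-A\to0$.\qed

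\medskip
\noindent{\bf Proof of Remark \ref{r:tails}.} For the counterexample, let $\Omega$ be a point, $\bV=0$, $\bs=\bc=1$ and $\bg(z)=z$. Let $\nu=\chi$ have mass $j^{-2}$ at each of the points $\pm j!$, $j\ge1$. Take $\delta(\eps)=1/n!$ for $(n+1)^{-2}<\eps\le n^{-2}$, and $\delta(\eps)=1$ for $\eps>1$. Then \eqref{rate} holds for bounded intervals, with unit masses at $\pm1$ as the limit. For $\eta<1$, the quantity in \eqref{small} is at most $2\eta(n+1)^2\sum_{j<n}j^{-2}j!/n!\le C\eta$. However, the number of jumps of $X^\eps$ larger than $n$ in modulus during $[0,1]$ is Poisson with mean $2\eps^{-1}\sum_{j>n}j^{-2}\to\infty$. So $(X^\eps)$ is not tight.

Now assume \eqref{rate} for bounded intervals, and suppose that $\delta(\eps/2)\ge\kappa\delta(\eps)$ for small $\eps$, with $0<\kappa<1$. Put $\delta_j=\delta(2^{-j}\eps)$. The intervals $[K/\delta_j,K/(\kappa\delta_j)]$, $j\ge0$, cover $[K/\delta_0,\infty)$. Therefore
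$$\M\rho_\eps([K,\infty))\le\sum_{j\ge0}2^{-j}\,\M\rho_{2^{-j}\eps}([K,K/\kappa]).$$
As $\eps\to0$, the right side tends to $2\bar\rho([K,K/\kappa])$, which vanishes as $K\to\infty$. The negative tail is the same by symmetry, so \eqref{rate} extends to half-lines.\qed

\end{document}
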